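\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cU{{\mathcal U}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sO{{\mathscr O}}
\def\fg{{\mathfrak g}}
\def\Sym{\operatorname{Sym}}
\def\Pic{\operatorname{Pic}}
\def\val{\operatorname{val}}
\def\supp{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Expected dimension and quadratic normality]{Expected dimension for
the failure of quadratic normality on a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the locus of complete linear series of rank $r$ and speciality $s$
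on a general curve which fail to be quadratically normal. We show that each
of its components has either the expected codimension, or codimension greater
than $\frac1{20}\sqrt{(r-1)(r-2s)}-1$. The Brill--Noether number is arbitrary,
and for nonspecial series the threshold has the best possible order of growth.
This proves the surjective case of the strong maximal rank conjecture for
quadrics whenever the expected codimension is below the threshold, including
infinite families in which the locus is nonempty.
\end{abstract}

\maketitle

\section{Introduction}

Deformation arguments in Brill--Noether theory usually need two dimension
estimates. The lower bound comes from a determinantal description, and
Osserman \cite{Os} has given a general language for it. By Corollary 5.1 and
Proposition 3.7 of \cite{Os}, a degeneracy locus in a smooth family has at
least the expected relative dimension, and it is universally open over the
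base wherever a fiber has exactly that dimension. The upper bound on the fibers
has to come from geometry. The purpose of this paper is to prove such a bound
for the locus of line bundles which are not quadratically normal.

Let $C$ be a general complex curve of genus $g$, let $r\geq 3$, and set
\[
s=g-d+r,\qquad \rho=g-(r+1)s,\qquad \Delta=\binom{r+2}{2}-(2d+1-g).
\]
We assume that these three numbers are nonnegative. Their role is governed by
\[
N:=\Delta+\rho=\tfrac12(r-1)(r-2s),
\]
which depends only on $r$ and $s$. Let
$\Sigma\subseteq W^r_d(C)\smallsetminus W^{r+1}_d(C)$ be the locus where
\[
\mu:\Sym^2H^0(C,L)\longrightarrow H^0(C,L^2)
\]
is not surjective. The dimension of the source exceeds that of the target by
$\Delta$, so every component of $\Sigma$ has codimension at most $\Delta+1$.
The strong maximal rank conjecture of Aprodu and Farkas
\cite[Conjecture 5.4]{AF} predicts equality when $\rho<r-2$. In particular it
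predicts that $\Sigma$ is then empty if $\rho\leq\Delta$.

\begin{thm}\label{thm:main}
Suppose that $\Sigma$ has an irreducible component of codimension $c$ in
$W^r_d(C)$. Then either $c=\Delta+1$, or $200(c+1)^2>N$.
\end{thm}

\begin{cor}\label{cor:main}
Suppose that $200(\min\{\rho,\Delta\}+1)^2\leq N$. Then every component of
$\Sigma$ has dimension $\rho-\Delta-1$, and $\Sigma$ is empty if
$\rho\leq\Delta$.
\end{cor}

The corollary is immediate, since $c\leq\rho$ and $c\leq\Delta+1$. If in
addition $\Delta<\rho<r-2$, then $r\geq20(\Delta+1)$, and $\Sigma$ is nonempty
by the class computation of Cotterill, Alonso Gonzalo and Zhang
\cite[Theorem 1.1]{CGZ}. For large $\rho$, Example \ref{ex:nonspecial} shows
that the second alternative of the theorem does occur.

That $\Sigma$ has codimension at least one is the maximal rank theorem for
quadrics; see \cite{JP}, \cite{LOTZ1}, and \cite{La} for all degrees.
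Statements about all linear series have been much harder to obtain. The theorem
of Green and Lazarsfeld \cite{GL} gives the conjectured upper bound for
$s\leq1$. Teixidor i Bigas \cite{Te} limits the rank-two bundles which arise
from points of $\Sigma$, and Farkas, Jensen and Payne \cite{FJP13} settle genus
$13$. The cases of genus $22$ and $23$, where $\Delta<0$, are proved in
\cite{FJP22} and \cite{LOTZ2}. Robu \cite{Ro} treats $r=3$, and he and Lian
\cite{Li} find points or components at which the conjecture holds in further
cases. We know of no earlier result showing that all components of a nonempty
$\Sigma$ have the expected codimension for $\Delta>0$ and unbounded $r$. We do
not prove the whole conjecture: it remains open when both $\rho$ and $\Delta$
are large compared with $\sqrt N$, and we do not discuss $\Delta<0$.

The proof has two parts. In the first, we degenerate $C$ to a nodal curve,
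trading each parameter of a component of $\Sigma$ for a general pair of points
on a curve of smaller genus. These points can be moved without moving the
linear series, and the argument of Terracini's lemma shows that at most $3c$ of
the pairs matter. This reduces the sharp dimension statement to an emptiness
statement with a great deal of room in it. To state it, write $q(x,y)$ for the
symmetric section of $L\boxtimes L$ defined by $q\in\Sym^2V$. Given pairs
$z_i=(x_i,y_i)$ of points of $C$ and a linear series $(L,V)$, set
\[
\Phi:\Sym^2V\longrightarrow
H^0(C,L^2)\oplus\bigoplus_{i=1}^j L|_{x_i}\otimes L|_{y_i},
\qquad q\longmapsto(\mu(q),q(z_1),\dots,q(z_j)).
\]

\begin{thm}\label{thm:onto}
Suppose that $N\geq200(\rho+1)^2$ and $j\leq3\rho$. For general
$(C,z_1,\dots,z_j)$, the map $\Phi$ is surjective for every $\fg^r_d$ on $C$.
\end{thm}

The second part is the proof of this theorem, for which we split off one
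elliptic curve at a time. The framework is that of limit linear series
\cite{EH86}. Sorting products of sections by order of vanishing is taken from
\cite{JP} and \cite{LOTZ1}, and the use of torsion points to separate such
products is taken from \cite{LOTZ1} and \cite[\S2]{LOTZ2}. The main task here
is to bound the loss caused by an arbitrary degenerate limit.

Section \ref{sec:prelims} fixes notation, and \S\ref{sec:pairs} deduces
Theorem \ref{thm:main} from Theorem \ref{thm:onto}. In \S\ref{sec:spec} we
follow spaces of quadrics through specializations, and in \S\ref{sec:elliptic}
we study the condition imposed by an elliptic component. Theorem
\ref{thm:onto} is proved in \S\ref{sec:proof}, and \S\ref{sec:examples}
contains examples.

\section{Preliminaries}\label{sec:prelims}

Put $a=r+1$ and $e=d-g+1=a-s$. The genus and degree will vary, but $a$, $s$,
$e$ and $N$ will not. Since $N\geq0$, we have $e>a/2$. If $L$ has degree
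$h+e-1$ on a curve of genus $h$, then $L^2(-iP)$ is nonspecial for every point
$P$ and every $0\leq i\leq2e-1$, and has $h+2e-1-i$ sections.

A marked curve over an algebraically closed field $K\supseteq\CC$ is
\textbf{generic} if it is pulled back from the generic point of a versal family
over $\CC$. It suffices to prove our theorems for generic curves. Over a valued
field, the \textbf{limit} of a subspace is the reduction of its intersection
with a given lattice; it has the same dimension. We constantly use that a map
of lattices is generically surjective if its reduction is surjective.

\begin{defn}
A \textbf{pointed series} of genus $h$ consists of a generic pointed curve
$(C,P)$ of genus $h$, a line bundle $L$ of degree $h+e-1$, and an
$a$-dimensional space $V$ of sections of $L$ with poles allowed at $P$. We
write $\alpha_1<\dots<\alpha_a$ for the orders of $V$ at $P$, and
$F_l\subseteq V$ for the sections of order at least $\alpha_l$. A
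\textbf{cell} is an unordered pair $\{k,l\}$ of indices, possibly equal, and
its \textbf{level} is $\alpha_k+\alpha_l$.
\end{defn}

Each index lies in at most one cell of a given level. The numbers
$\lambda_l=\alpha_l+s-l+1$ are nondecreasing in $l$. Write
$\lambda^{\pm}=\max\{\pm\lambda,0\}$. The pointed Brill--Noether theorem of
Eisenbud and Harris \cite[Proposition 1.2]{EH87}, applied after twisting by a
multiple of $P$, says that
\begin{equation}\label{eq:EH}
\sum_l\lambda_l^+\leq h .
\end{equation}

\begin{lem}\label{lem:count}
Consider a pointed series of genus $h$.
\begin{enumerate}
\item[(i)] If all but $\rho$ of the $\alpha_l$ lie in $[-s,r]$, and
$0\leq v\leq2e-2$, then there are at least
$\frac12(\min\{v,2e-2-v\}+1)-\rho$ cells of level $v$.
\item[(ii)] For $w\geq0$, at most $h+(w+1)^2/4$ cells have level greater than
$2e-2-w$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At most $s+\rho$ integers in $[-s,r]$ are not orders. The largest
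subinterval which is symmetric about $v/2$ contains $2s+\min\{v,2e-2-v\}+1$
integers. Removing the non-orders and their reflections gives the bound.

(ii) For the sequence $\alpha_l=l-1-s$, whose last term is $e-1$, there are at
most $(w+1)^2/4$ such cells. By \eqref{eq:EH}, at most $h$ unit increments,
keeping the sequence strictly increasing, lead from it to a sequence which
dominates ours. Each increment carries at most one cell past a given level.
\end{proof}

\section{Trading moduli for pairs of points}\label{sec:pairs}

We now prove Theorem \ref{thm:main}, assuming Theorem \ref{thm:onto}. Let
$B(g,j)\subseteq\Pic^{g+e-1}(C)$ be the closed set of line bundles underlying a
series of rank $r$ for which $\Phi$ is not surjective, where
$(C,z_1,\dots,z_j)$ is generic of genus $g$.

\begin{prop}\label{prop:node}
If $\dim B(g,j)\geq D\geq1$, then $B(g-1,j+1)$ is nonempty, of dimension at
least $D-1$.
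\end{prop}

\begin{proof}
Specialize $C$, over a discrete valuation ring, to a generic irreducible
one-nodal marked curve, obtained from $C'$ by identifying $x$ and $y$. The
relative compactified Jacobian is projective \cite{AK}, so the closure of
$B(g,j)$ has an irreducible subvariety $T_0$ of dimension at least $D$ in the
special fiber. Recall from \cite{OS} that the normalization of the special
fiber is a $\PP^1$-bundle over $\Pic^d(C')$. The boundary is a copy of
$\Pic^{d-1}(C')$, embedded by pushforward of sheaves, and its preimage consists
of two sections. Their complement is the ${\mathbb G}_m$-torsor corresponding
to $x-y$ under autoduality of the Jacobian.

This torsor contains no complete curve. That is clear if $C'$ is rational.
Otherwise the Jacobian $J$ of $C'$ is simple, so the image of such a curve
$\Gamma$ would generate it, and $\Pic^0(J)\to\Pic^0(\widetilde\Gamma)$ would
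have finite kernel. Then $x-y$ would be torsion, which it is not. Hence $T_0$
meets the boundary, and does so in dimension at least $D-1$.

Let $L'\in\Pic^{d-1}(C')$ be a point of this intersection. After base change it
is the limit of some $(L,V)$ for which $\Phi$ is not surjective. Projectivizing
the limiting family of torsion-free sheaves gives a model whose special fiber
$X_0$ is $C'$ together with a rational bridge from $x$ to $y$. On it $L$
extends to a line bundle $\sL$ restricting to $L'$ on $C'$ and to $\sO(1)$ on
the bridge \cite{EP}. Thus $H^0(X_0,\sL)=H^0(C',L')$, and $V$ has a limit
$V'\subseteq H^0(C',L')$.

On the bridge a section $f$ restricts to $f(x)u+f(y)v$, in suitable coordinates
$u,v$. We have $H^1(X_0,\sL^2)=0$, and taking the coefficient of $uv$ gives
\[
H^0(X_0,\sL^2)\cong H^0(C',L'^2)\oplus(L'|_x\otimes L'|_y).
\]
The coefficient of $uv$ in the image of $q\in\Sym^2V'$ is $2q(x,y)$. So $\Phi$
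specializes to the map $\Phi$ for $(C',z_1,\dots,z_j,(x,y))$ and $(L',V')$,
which is therefore not surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $c\leq\Delta$ and $200(c+1)^2\leq N$, and put $D=\rho-c$. Applying
Proposition \ref{prop:node} $D$ times, we find that $B(g-D,D)$ is nonempty. Let
$C'$ be generic of genus $g-D$, and let $G=G^r_{d-D}(C')$. Its Brill--Noether
number is $c$, so $\dim G=c$ and Theorem \ref{thm:onto} applies. In particular
$\mu$ is surjective at each $\ell\in G$, with kernel $I_\ell$ of dimension
$\Delta+D$.

Let $j$ be minimal such that, for generic $z_1,\dots,z_j$, the evaluations at
the $z_i$ are linearly dependent on some $I_\ell$. Then $3c<j\leq D$. Choose an
irreducible variety $Y\subseteq G\times(C'\times C')^j$ of such data which
dominates $(C'\times C')^j$. At its generic point $(\ell,z_1,\dots,z_j)$,
minimality shows that there is a relation
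\begin{equation}\label{eq:relation}
\sum_{i=1}^j\xi_i\,q(z_i)=0\qquad(q\in I_\ell),
\end{equation}
unique up to scalar, and that every $\xi_i$ is nonzero. Let
$W\subseteq I_\ell^*$ be the span of the values and first derivatives at the
$z_i$. We estimate $\dim W$ in two ways.

The fiber of $Y$ over $\ell$ has codimension at most $c$ in $(C'\times C')^j$.
Differentiate \eqref{eq:relation} along this fiber. We find that the map sending
a tangent vector $(v_i)$ to $\sum_i\xi_i\,dq_{z_i}(v_i)$, taken modulo the span
of the values, vanishes on a subspace of codimension at most $c$. Since the
$\xi_i$ are nonzero,
\[
\dim W\leq j-1+c.
\]

On the other hand, adjoin the $z_i$ in turn to the field of definition of $C'$
and $\ell$. All but at most $c$ of them raise the transcendence degree by two,
so $j-c$ of them are independent generic points of $C'\times C'$ over that
field. Two independent sections of $L\boxtimes L$ have nonconstant ratio. Hence,
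in characteristic zero, a generic double point imposes at least two conditions
on any space of sections of dimension at least two. It follows that
\[
\dim W\geq\min\{\Delta+D,\,2(j-c)\}.
\]
Now $\Delta+D\geq c+j$, and $2(j-c)>j+c$ because $j>3c$. This is a
contradiction.
\end{proof}

\section{Specializations and staircases}\label{sec:spec}

From now on we assume that $N\geq200(\rho+1)^2$. Since $N\leq(2e-3)^2/8$, this
gives
\begin{equation}\label{eq:large}
2e-3\geq40(\rho+1),\qquad a\geq e>20(\rho+1).
\end{equation}

We use two kinds of specialization of a pointed series over $K$. Each produces a
pointed series $(C',P',L^0,V^0)$ over the residue field $K'$.

\emph{Type I.} Let $X_0=C'\cup E$ be generic, where $E$ has genus one, meets
$C'$ at $P'$, and carries the marked point $P$. After enlarging $K$, the curve
$(C,P)$ is the generic fiber of a family over a valuation ring, pulled back from
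a versal family, with special fiber $X_0$. The divisors $E$ and $C'$ are
Cartier, and their sum is cut out by a constant $t$. Extend $L$ to a line bundle
$\sL$ of degree one on $E$. Let $L^0=\sL|_{C'}$, and let $V^0$ be the limit of
$V$ for the lattice of sections which are integral at the generic point of $C'$.
We call such sections \emph{integral}. Put
\[
\sL_i=\sL(-iP-iE),\qquad\sM_i=\sL^2(-iP-iE).
\]
Then $\sL_i|_{C'}=L^0(-iP')$ and $\sL_i|_E=\sO_E(R_i)$, where
$R_{i+1}-R_i=P'-P$. As $P'-P$ is not torsion, there is at most one integer $n$
with $R_n=P'$, and in that case $R_{n-1}=P$. For $i\neq n$, no nonzero section
of $\sL_i|_{X_0}$ vanishes on $C'$, so every integral section of $L(-iP)$
extends to $\sL_i$.

\emph{Type II.} The valuation is trivial on a field of definition of $(C,P)$.
The curve is unchanged, and $(L^0,V^0)$ is the limit of $(L,V)$. There is no
integer $n$ in this case.

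In either case write $\alpha^0_l$ and $F^0_l$ for the orders and flag of $V^0$,
and $\overline F_l$ for the limit of $F_l$. Set $\alpha'_l=\alpha_l-1$ if
$\alpha_l=n$, and $\alpha'_l=\alpha_l$ otherwise. Let $l^-$ be the largest index
$k\leq l$ with $\overline F_k=F^0_k$. The \textbf{cost} $\delta$ of the
specialization is the amount by which it decreases
\[
\kappa=h-\sum_l\lambda_l .
\]
Thus $\delta=\sum(\alpha^0_l-\alpha_l)+1$ in type I, and
$\delta=\sum(\alpha^0_l-\alpha_l)$ in type II. An index $l$ is \textbf{clean} if
$\alpha^0_l=\alpha_l\notin\{n-1,n\}$, $\overline F_l=F^0_l$ and
$\overline F_{l+1}=F^0_{l+1}$. A cell is clean if both of its indices are.

\begin{lem}\label{lem:cost}
We have $\alpha^0_l\geq\alpha'_l$ and
$\sum(\alpha^0_l-\alpha_l)^+\leq\delta$. Moreover:
\begin{enumerate}
\item[(i)] If $\delta=0$, then $\alpha^0_l=\alpha'_l$ and $\overline F_l=F^0_l$
for all $l$. In type I, $n=\alpha_{l_0}$ for some $l_0$, and $n-1$ is not an
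order of $V$.
\item[(ii)] If $\delta\geq1$, then at most $4\delta$ indices are not clean, and
$\alpha_l-\alpha_{l^-}\leq2\delta$ for all $l$.
\item[(iii)] In any sequence of specializations starting from a $\fg^r_d$ on a
generic pointed curve of genus $g$, the total cost is at most $\rho$. At each
stage $\sum\lambda_l^-\leq\rho$, all orders lie in $[-s-\rho,r+\rho]$, and all
but $\rho$ of them lie in $[-s,r]$.
\end{enumerate}
\end{lem}

\begin{proof}
Every section in $\overline F_l$ has order at least $\alpha'_l$; in type I this
holds because integral sections in $F_l$ extend to $\sL_{\alpha'_l}$. This gives
the first assertions, and (i) follows from them.

If $\overline F_l\neq F^0_l$, then $\overline F_l$ contains a section of order at
most $\alpha^0_{l-1}$, so
\begin{equation}\label{eq:cross}
\alpha^0_{l-1}\geq\alpha'_l .
\end{equation}
Hence either $\alpha^0_{l-1}>\alpha_{l-1}$, or
$(\alpha_{l-1},\alpha_l)=(n-1,n)$. So an index which is not clean has increased
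order, follows an index with increased order, or has order $n-1$ or $n$. There
are at most $2\delta+2$ of these. Summing \eqref{eq:cross} over the indices in
$(l^-,l]$ gives $\alpha_l-\alpha_{l^-}\leq\delta+1$. This proves (ii).

For (iii), the inequality $\sum(\alpha_l-l+1)^+\leq\rho-\kappa$ is an equality at
the start, and is preserved by each specialization. Also
$\sum\lambda_l^-\leq\kappa$ by \eqref{eq:EH}. The assertions follow.
\end{proof}

A \textbf{staircase} is a set $\cU$ of cells which is closed under increasing an
index. It defines the subspace
$U(\cU)=\sum_{\{k,l\}\in\cU}F_kF_l$ of $\Sym^2V$, of dimension $|\cU|$.

\begin{defn}
A \textbf{configuration} $(m,\cU,S,\Lambda)$ on a pointed series consists of an
integer $0\leq m\leq2e-2$, a staircase $\cU$ of cells of level greater than $m$,
a set $S$ of cells of level $m$ such that $\cU\cup S$ is a staircase, and a
subspace $\Lambda\subseteq K^S$ of vectors with coordinate sum zero.

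Leading coefficients at $P$ identify $U(\cU\cup S)/U(\cU)$ with $K^S$, up to a
common scalar. Let $U$ be the preimage of $\Lambda$. The configuration is
\textbf{full} if
\[
\mu:U\longrightarrow H^0(C,L^2(-(m+1)P))
\]
is surjective, and \textbf{constant} if $\Lambda$ is defined over $\CC$.
\end{defn}

We may always shrink $S$ or $\Lambda$: if the smaller configuration is full,
then so is the larger. Given a specialization, let $\cU'$ consist of the cells
$\{k,l\}\in\cU$ with $\alpha'_k+\alpha'_l>m$, and put
\[
\cU^0=\{\{k,l\}:\{k^-,l^-\}\in\cU'\}.
\]
This is a staircase whose cells have level greater than $m$ for $V^0$, and
\begin{equation}\label{eq:contain}
U(\cU^0)\subseteq\sum_{\{k,l\}\in\cU'}\overline F_k\overline F_l .
\end{equation}
If $\delta=0$, then $\cU^0=\cU'$.

\begin{lem}\label{lem:stairs}
If the cells of $S$ are clean, then $\cU^0\cup S$ is a staircase. Suppose that
$\delta\geq1$, and that $\cU$ contains all cells of level greater than $m+H$,
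where $H\geq2$. Then $\cU^0$ contains all clean cells of $\cU$ and all cells of
new level greater than $m+H+6\delta$, and
\[
|\cU\smallsetminus\cU^0|\leq4\delta(H+4\delta).
\]
\end{lem}

\begin{proof}
If $k$ is clean, then $k^-=k$, $(k+1)^-=k+1$ and
$\alpha'_{k+1}>\alpha'_k=\alpha_k$. This gives the first assertion and the one
about clean cells. If $\{k,l\}\notin\cU^0$, then $\{k^-,l^-\}$ has level at most
$m+H$. By Lemma \ref{lem:cost}, the cell $\{k,l\}$ then has old level at most
$m+H+4\delta$, and new level at most $m+H+6\delta$. Finally, at most $4\delta$
cells of each level fail to be clean.
\end{proof}

\begin{lem}\label{lem:typeII}
For a specialization of type II, suppose that the cells of $S$ are clean, and
let $\overline\Lambda$ be the limit of $\Lambda$. If
$(m,\cU^0,S,\overline\Lambda)$ is full, then so is $(m,\cU,S,\Lambda)$.
\end{lem}

\begin{proof}
For clean $k$, there is a section in $F_k$ with leading coefficient $1$ at $P$
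whose limit also has order $\alpha_k$ and leading coefficient $1$. Together with
\eqref{eq:contain}, this shows that the limit of $U$ contains the space attached
to $(m,\cU^0,S,\overline\Lambda)$. The target has constant dimension.
\end{proof}

Type I requires more notation. Fix $\pi\in\Pic^0(E)$ with $2\pi=P'-P$. Choose the
origin of $E$ so that $R_i=(2i-m)\pi$, and let $X$ be a coordinate on $E/\pm1$
which is finite at all the points that we consider. Put
\[
X_\nu=X(\nu\pi),\qquad B=X(P),\qquad A=X(P').
\]
We label a cell $\{k,l\}$ of level $m$ by $\nu=|\alpha_k-\alpha_l|$. The labels
are distinct and have the same parity. Assume that the configuration is
constant, and that either $\delta=0$ or all cells of $S$ are clean. Then
$X_\nu\neq B$ for $\nu\in S$.

If $\delta=0$, then $B=X_b$ and $A=X_{b'}$, where $b=|2n-2-m|$ and $b'=|2n-m|$.
In this case $\cU\smallsetminus\cU'$ has at most one cell. If there is such a
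cell, then either $2n=m+1$ and it is $\{l_0,l_0\}$, which we call the
\emph{square case}, or its new orders are $n-1$ and $m+1-n$. In the latter case
we call it the \emph{entering} cell, and label it by $b$. A cell of $S$
containing $l_0$ has label $b'$, and is called \emph{leaving}. If $\delta\geq1$,
none of these terms applies.

Let $S^+$ be $S$ together with the entering cell, if any, and let $S^0$ be $S^+$
without the leaving cell, if any. In the square case set $\Lambda'=\Lambda$.
Otherwise set
\begin{equation}\label{eq:Z}
\begin{aligned}
Z&=\bigl\{z\in K'^{S^+}:((B-X_\nu)z_\nu)_{\nu\in S}\in\Lambda\bigr\},\\
\Lambda'&=\bigl\{((A-X_\nu)z_\nu)_{\nu\in S^0}:z\in Z,\ \textstyle\sum z_\nu=0\bigr\}.
\end{aligned}
\end{equation}
The vectors of $\Lambda'$ have coordinate sum zero. Also $\cU^0\cup S^0$ is a
staircase, by Lemma \ref{lem:stairs} if $\delta\geq1$, and because the
$\alpha'_l$ are strictly increasing if $\delta=0$.

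\begin{prop}\label{prop:typeI}
Suppose that we are in the square case, or that $\sum z_\nu$ is not identically
zero on $Z$. If $(m,\cU^0,S^0,\Lambda')$ is full, then so is
$(m,\cU,S,\Lambda)$.
\end{prop}

\begin{proof}
Take a section $R$ of the family through a general point of $E$. The line bundle
$L^2(-(m+1)P-R)$ has an extension which is nontrivial of degree zero on $E$ and
restricts to $(L^0)^2(-mP')$ on $C'$. On $X_0$ this extension has no $H^1$, and
its sections are those of $(L^0)^2(-(m+1)P')$. It therefore suffices to show that
evaluation at $R$ is nonzero on $U$, and that the limit of its kernel contains
the space attached to the new configuration.

We attach to each $\nu\in S^+$ a product $p_\nu$ of two sections, which is a
section of $\sM_m$. For a clean index $k$, take an integral $f_k\in F_k$ whose
limit has order $\alpha_k$. It is a section of $\sL_{\alpha_k}$ which is nonzero
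at the node, so its divisor on $E$ is $R_{\alpha_k}$. When $\delta=0$, the index
$l_0$ gives in the same way a section $f$ of $\sL_{n-1}$ with divisor $P$ on $E$.
Then $tf$ is a section of $\sL_n$ which vanishes on $C'$ and has divisor $P'$ on
$E$. We use $f$ in the entering cell and $tf$ in the leaving cell.

In all cases $p_\nu|_E$ has divisor $(\nu\pi)+(-\nu\pi)$. After scaling by units
we thus have $p_\nu|_E=(X-X_\nu)\varphi$, with $\varphi$ independent of $\nu$.
The leading coefficients of $p_\nu$ at $P$ and at $P'$ reduce to $B-X_\nu$ and
$A-X_\nu$, up to factors independent of $\nu$. So every $z\in Z$ lifts to an
element $\sum\tilde z_\nu p_\nu$ of $U$. Since $\sum(B-X_\nu)z_\nu=0$, the value
of this element at $R$ reduces to
\[
\varphi(R)\,(X(R)-B)\sum z_\nu .
\]
A product of integral sections from a cell of $\cU'$ is a section of
$\sM_{m+1}$, so as a section of $\sM_m$ it vanishes on $E$.

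Outside the square case, some element of $U$ therefore has unit value at $R$.
Subtracting small multiples of it, we can move the products from $\cU'$, and the
lifts of the $z$ with $\sum z_\nu=0$, into the kernel without changing their
limits. By \eqref{eq:contain}, this gives what we need.

In the square case, $A=B$ and there is no leaving cell. The element $f^2\in U$ is
a section of $\sM_{m-1}$ with unit value at $R$, while sections of $\sM_m$ vanish
on $E$ as sections of $\sM_{m-1}$. We argue as before, using $f^2$ to make the
corrections.
\end{proof}

\section{The condition imposed by an elliptic component}\label{sec:elliptic}

We keep the notation of Proposition \ref{prop:typeI}. The space $\Lambda'$ is in
general no longer constant, and we will restore constancy by specializing
$(E,\pi)$. A \textbf{place} will mean a valuation of $\CC(E,\pi)$ with residue
field $\CC$. The moduli of $(E,\pi)$ are algebraically independent from those of
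$(C',P')$, so every place extends to $K'$ so as to give a specialization of type
II. Note that if $\delta\geq1$, the origin of $E$ may depend on the moduli of
$C'$.

The \textbf{support} of $\Lambda$ is the set of coordinates which are not
identically zero on it, and its \textbf{defect} is
$\beta=|\supp\Lambda|-\dim\Lambda$. The defect does not increase when we take a
limit or require some coordinates to vanish.

For $c\in\Lambda$, write
\[
F(c)=\sum_\nu\frac{c_\nu}{B-X_\nu},\qquad\omega_\nu=\frac{A-X_\nu}{B-X_\nu}.
\]
If there is no entering cell and we are not in the square case, the hypothesis of
Proposition \ref{prop:typeI} says that $F|_\Lambda\neq0$, and
$\Lambda'=\omega\cdot\ker(F|_\Lambda)$. Changing the coordinate $X$ multiplies
$F|_\Lambda$ and $\omega$ by scalars.

\begin{lem}\label{lem:regular}
Suppose that $\delta=0$ and $\Lambda\neq0$. Then the hypothesis of Proposition
\ref{prop:typeI} holds, and
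\[
|\cU^0|+\dim\Lambda'=|\cU|+\dim\Lambda-1.
\]
The space $\Lambda'$ is defined over $\CC(E,\pi)$ and has defect at most
$\beta+1$. At a suitable place its limit has defect at most $\beta$.
\end{lem}

\begin{proof}
The square case is clear, so we exclude it. Let $\nu^*$ be the largest label in
$\supp\Lambda$. The support has at least two elements, so $\nu^*\geq2$. Recall that
$b\notin S$.

If there is an entering cell, then $\sum z_\nu$ is plainly nonzero on $Z$. If not,
specialize $\pi$ to a point of exact order $\nu^*+b$ on a complex elliptic curve.
Then $X_{\nu^*}$ becomes equal to $B$, and no other $X_\nu$ with
$\nu\in\supp\Lambda$ does. So $(B-X_{\nu^*})F$ specializes to the coordinate
$c_{\nu^*}$, and $F|_\Lambda\neq0$. At most one $X_\nu$ equals $A$, so the map
defining $\Lambda'$ in \eqref{eq:Z} is injective. This gives the dimension formula
and the bound $\beta+1$.

It remains to find a place at which some coordinate in $\supp\Lambda$ vanishes on
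the limit of $\Lambda'$. If $b'\in\supp\Lambda$, this coordinate already vanishes
on $\Lambda'$. If $b=b'$, there is no entering cell and
$\Lambda'=\ker(F|_\Lambda)$, so the place just used will do.

Otherwise $|b-b'|=2$, and we specialize $\pi$ to a point of exact order
$M=\nu^*+b'$. Then $X_{\nu^*}$ becomes equal to $A$, and no other $X_\nu$ with
$\nu\in\supp\Lambda$ does. Moreover $B$ stays different from $A$. Indeed, $M=2$
or $M=b+b'$ would force $b=\nu^*$, while $b+b'\geq2M$ would force $b\geq b'+4$.
Thus $\val\omega_{\nu^*}>0\geq\val\omega_\nu$ for the other $\nu$ in the support.
If $c\neq0$ has coordinate sum zero, then some $\nu\neq\nu^*$ has
$\val c_\nu\leq\val c_{\nu^*}$, and so
$\val(\omega_\nu c_\nu)<\val(\omega_{\nu^*}c_{\nu^*})$. Hence the coordinate
$\nu^*$ vanishes on the limit.
\end{proof}

When $\delta\geq1$ we know nothing about the position of $P$ relative to the
origin. We then use the \emph{Tate place}, at which $E$ is a Tate curve
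\cite[Chapter V]{Si} whose period has irrational valuation $Q>6a+10$, and $\pi$
is represented by an element of valuation $1$. This place does not depend on the
configuration.

\begin{lem}\label{lem:irregular}
Suppose that $\delta\geq1$, that all labels in $S$ are at most $3a$, and that
$\dim\Lambda\geq\beta+4$. Then $F|_\Lambda\neq0$. The limit of $\Lambda'$ at the
Tate place contains a subspace defined over $\CC$, of dimension at least
$\dim\Lambda-2\beta-8$ and defect at most $\beta+1$.
\end{lem}

\begin{proof}
Define the position of a point of $E$ to be the distance from the valuation of a
representative to $Q\ZZ$. The valuation of Tate's $x$-coordinate equals the
position when this lies in $(0,Q/2)$. It is at most $0$ at position $0$, and at
least $Q/2$ at position $Q/2$. After a M\"obius transformation with general zero
of valuation $Q/2$ and general pole of valuation $0$, we may therefore assume
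that $\val X$ equals the position at all the points in question.

So $\val X_\nu=\nu$. Put $\theta=\val B$ and $\theta'=\val A$. Since
$P'=P+2\pi$, we have $|\theta-\theta'|\leq2$, and $\theta=\theta'$ only if
$\theta$ is $1$ or $Q/2-1$. Call $|\nu-\theta|$ the distance of $\nu$. For $c$
supported at distance greater than $2$, we have
\begin{equation}\label{eq:expand}
B\,F(c)=\sum_{\nu>\theta}c_\nu+\sum_\nu\epsilon_\nu c_\nu,
\qquad\val\epsilon_\nu=|\nu-\theta| .
\end{equation}
On the same labels, $\omega_\nu$ equals $1$ for $\nu<\theta$ and $A/B$ for
$\nu>\theta$, up to factors which reduce to $1$.

The support of $\Lambda$ has at least $2\beta+4$ elements, of which at most three
have distance at most $2$. Take the $2\beta+1$ nearest among the others, and let
$d_1$ be their greatest distance. At least $\beta+1$ of them lie on one side of
$\theta$. By the definition of the defect, these support a nonzero complex vector
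$c^0\in\Lambda$. Its coordinate sum is zero and its labels have distinct
distances. So \eqref{eq:expand} gives $\val(B\,F(c^0))\leq d_1$, and in
particular $F|_\Lambda\neq0$.

Let $\Lambda_1\subseteq\Lambda$ consist of the vectors supported at distance
greater than $d_1+2$ which satisfy $\sum_{\nu>\theta}c_\nu=0$. We have removed at
most $2\beta+7$ coordinates and imposed one more equation. Thus $\Lambda_1$ has
codimension at most $2\beta+8$ and defect at most $\beta+1$. For a nonzero
complex vector $c\in\Lambda_1$, the ratio $\eta=F(c)/F(c^0)$ has valuation
greater than $2$. The valuations of the relevant $\omega_\nu$ differ by at most
$2$, so $\omega\cdot(c-\eta c^0)\in\Lambda'$ has the same leading term as
$\omega\cdot c$.

If $\theta=\theta'$, then $\Lambda_1$ is supported on one side of $\theta$, and
these leading terms span $\Lambda_1$. If $\theta\neq\theta'$, then $\omega$ has
different valuations on the two sides. The leading terms then span the direct sum
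of the projection of $\Lambda_1$ to the side where $\omega$ is larger, and the
subspace of $\Lambda_1$ supported on the other side. In both cases we obtain a
space defined over $\CC$, with the same dimension as $\Lambda_1$ and no larger
support.
\end{proof}

\section{Surjectivity}\label{sec:proof}

Put $m_0=18\rho+11$. By \eqref{eq:large}, we have $2m_0\leq2e-2$ and
$m_0+2<a-\rho$. By \eqref{eq:EH}, a $\fg^r_d$ on a generic pointed curve of genus
$g$ has $\alpha_l=l-1$ for $l\leq a-\rho$. Write $G^m\subseteq\Sym^2V$ for the
span of the cells of level at least $m$. Equivalently, $G^m$ consists of the $q$
for which $q(x,y)$ has multiplicity at least $m$ at $(P,P)$. Theorem
\ref{thm:onto} will follow easily from the next statement, whose proof we defer
for a moment.

\begin{prop}\label{prop:key}
For every $\fg^r_d$ on a generic pointed curve of genus $g$, the map
$G^{m_0+1}\to H^0(C,L^2(-(m_0+1)P))$ is surjective.
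\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
Let $A(m,j)$ be the assertion that, for generic $(C,P,z_1,\dots,z_j)$ and every
$\fg^r_d$, the map $\Phi$ sends $G^m$ onto the sum of $H^0(L^2(-mP))$ and the $j$
fibers. For $0\leq m\leq m_0$ there is a cell of level $m$, so $A(m+1,j)$ implies
$A(m,j)$.

We claim that $A(m+1,j-1)$ implies $A(m,j)$ for $2\leq m\leq m_0$. Specialize
$z_j$ to $(P,P)$, as $(t\xi,t\eta)$ in a local coordinate with $\xi/\eta$ generic.
The series and its limit both have orders $0,\dots,m$ at $P$, so $G^m$ specializes
to the corresponding space of the limit. The quotient $G^m/G^{m+1}$ is the space
of symmetric binary forms $f$ of degree $m$. The coefficient of order $m$ in
$\mu(q)$ and the functional $t^{-m}q(z_j)$ specialize to $f(1,1)$ and
$f(\xi,\eta)$. These are independent and vanish on $G^{m+1}$, which proves the
claim.

Since $j\leq3\rho<m_0$, the assertion $A(0,j)$ now follows from $A(m_0+1,0)$.
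\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We construct a sequence of constant configurations, each of which is full if the
next one is. The first has $m=m_0$, with $\cU$ the set of all cells of level
greater than $m_0$, and $S$ empty. We keep $m_0\leq m\leq2e-2-m_0$ throughout.

Let $\sigma\leq\rho$ be the total cost incurred so far. Call an index \emph{good}
if it has been clean for every specialization of positive cost so far. By Lemma
\ref{lem:cost}, at most $4\rho$ indices are not good. We maintain the following
conditions.
\begin{enumerate}
\item[(I)] Every cell of level greater than $m$ with good indices lies in $\cU$.
\item[(II)] Every cell of level greater than $m+2+6\sigma$ lies in $\cU$.
\item[(III)] The defect $\beta$ of $\Lambda$ is at most $\sigma+1$.
\end{enumerate}
We also follow the difference between the dimensions of source and target,
\[
\varepsilon=|\cU|+\dim\Lambda-(h+2e-2-m).
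\]
Initially at most $(m_0+2)^2/4$ cells are omitted, so
$\varepsilon\geq\Delta-m_0^2/4$.

\smallskip
\emph{Raising the level.} If $m<2e-2-m_0$, we may discard $\Lambda$, move the
cells of level $m+1$ from $\cU$ to a new set $S$, and let the new $\Lambda$
consist of all vectors with coordinate sum zero. By (I) and Lemma
\ref{lem:count}(i),
\[
|S|\geq\tfrac12(m_0+1)-5\rho=4\rho+6 .
\]
The new space $U$ is the kernel of the coefficient of order $m+1$ on the old
$U(\cU)$, and this coefficient is nonzero there. So fullness of the new
configuration implies fullness of the old. The new $\Lambda$ has defect one and
dimension at least $4\rho+5$. Conditions (I)--(III) persist, and $\varepsilon$
drops by the dimension of the old $\Lambda$.

\smallskip
\emph{Lowering the genus.} If $h\geq1$, take a specialization of type I. Its cost
$\delta_1$ does not depend on the configuration.

Suppose first that $\delta_1=0$. Raise the level if $\Lambda=0$, and apply
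Proposition \ref{prop:typeI} and Lemma \ref{lem:regular}. Follow this by the
specialization of type II at the place given by that lemma, and let $\delta$ be
its cost. Remove from $S^0$ the cells which are not clean for it, and apply Lemma
\ref{lem:typeII}. The result is constant, because $\Lambda'$ is defined over
$\CC(E,\pi)$. If $\delta=0$, then $\varepsilon$ is unchanged and $\beta$ does not
increase. If $\delta\geq1$, then $\beta$ increases by at most one, and the removal
loses at most $4\delta$ dimensions.

Suppose next that $\delta_1\geq1$. Follow the specialization by the one of type II
at the Tate place, and let $\delta$ be the sum of the two costs. Raise the level
if $\dim\Lambda<4\delta+\beta+4$; afterwards this inequality fails, since
$\delta\leq\rho$. Remove from $S$ the cells which are not clean for one of the two
specializations. This loses at most $4\delta$ dimensions. The labels are at most
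$r+s+2\rho\leq3a$, so Lemma \ref{lem:irregular} applies. Now use Proposition
\ref{prop:typeI} and Lemma \ref{lem:typeII}, and pass to the constant subspace
given by Lemma \ref{lem:irregular}. Again $\beta$ increases by at most one.

In both cases (I)--(III) persist, by Lemmas \ref{lem:cost} and \ref{lem:stairs}.
If $\delta\geq1$, the staircase loses at most $4\delta(6\rho+2)$ cells in the
specializations of positive cost. Using $\beta\leq\rho+1$, we see that
$\varepsilon$ drops by at most
\[
(4\delta+\beta+3)+4\delta+(2\beta+8)+4\delta(6\rho+2)\leq\delta(27\rho+30).
\]
The total cost is at most $\rho$, so at all times
\begin{equation}\label{eq:slack}
\varepsilon\geq\Delta-m_0^2/4-\rho(27\rho+30).
\end{equation}

\smallskip
\emph{The process reaches genus zero.} It could only be interrupted by a need to
raise the level when $m=2e-2-m_0$. In that event $\dim\Lambda\leq5\rho+4$, and
Lemma \ref{lem:count}(ii) gives
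\[
\varepsilon\leq(m_0+1)^2/4+5\rho+4-m_0\leq m_0^2/4 .
\]
Together with \eqref{eq:slack}, this gives
\[
N=\Delta+\rho\leq\tfrac12m_0^2+27\rho^2+31\rho<200(\rho+1)^2,
\]
contrary to our hypothesis.

\smallskip
\emph{Genus zero.} It suffices to show that $\cU$ has a cell of each level $v$
with $m<v\leq2e-2$. If $v\leq m+6\rho+2$, then
$\min\{v,2e-2-v\}\geq12\rho+9$, and such a cell exists by (I) and Lemma
\ref{lem:count}(i). For larger $v$, condition (II) shows that any cell of level
$v$ will do. Now $\lambda_l\leq0$ by \eqref{eq:EH}, and
$\sum\lambda_l^-\leq\rho$. So the last $a-\rho$ orders are $\rho-s,\dots,e-1$.
Their sums include every integer from $2(\rho-s)$ to $2e-2$, and hence include
$v$.
\end{proof}

\section{Examples and further discussion}\label{sec:examples}

\begin{ex}\label{ex:nonspecial}
Let $s=0$, so that $d=g+r$, $\rho=g$ and $N=\binom r2$. Corollary \ref{cor:main}
shows that the nonspecial line bundles which are not quadratically normal form a
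locus of pure codimension $\Delta+1$ in $\Pic^d(C)$, if they exist, as soon as
$r\geq20\Delta+21$.

Some linear bound of this kind is necessary. Suppose that $g\geq r$, and consider
$L=K_C(x+y-D)$, where $x,y$ are general points and $D$ is a general effective
divisor of degree $g-r$. Then $L$ is nonspecial and does not separate $x$ from
$y$, so it lies in $\Sigma$. These bundles form a family of codimension $r-2$.
Hence $\Sigma$ has excess dimension when $\Delta\geq r-2$, as was observed in
\cite{CGZ} and \cite{Ro}. Theorem \ref{thm:main} says that no excess component has
codimension below $(r-21)/20$.
\end{ex}

\begin{ex}
Let $(g,r,d)=(2s^2+3s-1,\,2s+1,\,2s^2+4s)$. Then $\Delta=1$, $\rho=s-1$ and $N=s$.
The member $s=2$ is the genus $13$ case of \cite{FJP13}, where $\Sigma$ is empty.
For every $s\geq800$, Corollary \ref{cor:main} and \cite{CGZ} show that $\Sigma$
is nonempty and has pure dimension $s-3$, as conjectured.
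\end{ex}

\begin{rem}
We have not tried to optimize the constant $200$. The argument of
\S\ref{sec:pairs} loses nothing in the dimension count, and it works for any $c$
for which Theorem \ref{thm:onto} is known with Brill--Noether number $c$. The
quadratic dependence enters only in the proof of that theorem, mainly through the
cells near the lowest and highest levels, which we do not use. Thus any
improvement of Theorem \ref{thm:onto} gives the same improvement of Theorem
\ref{thm:main}.
\end{rem}

\end{document}
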